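\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\lda}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\begin{center}
{\Large\bf A short proof of the duality theorem for AKNS Lax pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avan and Caudrelier proved that the zero curvature equation attached to any two times of the AKNS
hierarchy has two Hamiltonian formulations, one for each choice of space variable, and that both Lax
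matrices obey the ultralocal Poisson algebra with the same classical $r$-matrix. We give an elementary,
self-contained proof, based on the relation $L^2=\id$ for the generating series of the hierarchy. This
relation provides (i) Darboux coordinates, in which the $r$-matrix algebra is the chain rule; (ii) a
closed formula for the matrix that diagonalises the monodromy; (iii) the equivalence of the two systems
of PDEs, by inspection of one leading coefficient. The nonlinear Schr\"odinger and Gerdjikov--Ivanov
equations serve as examples.
\end{abstract}

\section{Introduction}

A zero curvature equation treats its two independent variables alike, whereas a Hamiltonian formulation
must call one of them space. It was found in \cite{CK,ACDK} that, for the nonlinear Schr\"odinger (NLS)
and complex modified KdV equations, either choice is possible and both lead to the same classical
$r$-matrix. Avan and Caudrelier \cite{AC} proved this for every pair of times $t_n,t_k$ of the
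Ablowitz--Kaup--Newell--Segur (AKNS) hierarchy, in the formulation of Flaschka, Newell and Ratiu (FNR)
\cite{FNR}. The purpose of this paper is to give a short proof of their theorem, which closes Section 3
of \cite{AC} and is Theorem \ref{main} below. The two theorems on which it rests in \cite{AC} are proved
along the way. No result from the literature is used in the proofs.

In Section \ref{FNR} we construct the FNR series $L$, normalised by $L^2=\id$, and prove a vanishing
lemma. The argument then has three steps.

{\bf Step 1} (Section \ref{sec_r}) {\bf The $r$-matrix.}
We solve $L^2=\id$ by two free scalar series $b$ and $w$, and declare their coefficients to be
canonically conjugate. Three $2\times2$ Jacobians show that this is the bracket of \cite{AC} and that it
has the $r$-matrix form.

{\bf Step 2} (Section \ref{sec_H}) {\bf The Hamiltonians.}
Since $L^2=\id$, the matrix $\id+L\sigma_3$ conjugates $\sigma_3$ into $L$. It therefore diagonalises
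the auxiliary problem, and $L/2$ is the gradient of the generating function of the Hamiltonians.
Hamilton's equations come out directly in zero curvature form.

{\bf Step 3} (Section \ref{sec_dual}) {\bf Exchange of the two times.}
Suppose that $L$ solves the FNR equation in $t_k$ and that the curvature vanishes. The leading
coefficient of the error in the FNR equation in $t_n$ then both commutes and anticommutes with
$\sigma_3$, so there is no error. The two constructions thus produce the same $L$.

The tools are classical, and we now say where they come from and how the proof relates to earlier work.

$\bullet$ Hamiltonian structures for Lax matrices polynomial in $\lda$ were obtained by the orbit method
in \cite{KR,R}, without the duality. Formal diagonalisation, the fact that the gradient of the
Hamiltonians is a resolvent, and the generating function of the Lax partners are standard
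\cite{KR,DS,FT,D}. The computation in the proof of Theorem \ref{th_H} is the usual one of that theory.

$\bullet$ Formula \eqref{bw} is the familiar realisation of ${\rm sl}(2,\CC)$ by one canonical pair,
which underlies Wakimoto modules; see \cite{FF} for their relation to the AKNS hierarchy. Other conjugate
variables for the FNR series, involving a square root, appear in \cite{FNR,CS}. Darboux coordinates for
truncated current algebras are studied in \cite{GMR}.

$\bullet$ For $k=1$, the construction of the resolvent from a quadratic normalisation, and a uniqueness
argument for its time dependence, can be found in \cite[Section 2]{FY}. This is the closest precedent we
know for Section \ref{FNR} and Step 3. The equivalence between \emph{all} the FNR equations and
\emph{all} the zero curvature equations is also known; see the discussion in \cite[Section 2]{CS}. Here
only one zero curvature equation is given.

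$\bullet$ After \cite{AC}, a covariant form of the $r$-matrix structure and of Hamilton's equations was
derived in \cite{CS} from a Lagrangian multiform, a construction generalised in \cite{CSV}. That approach
treats all times at once. It uses the variational bicomplex and a multi-time bracket, with a Hamiltonian
multiform in place of the monodromy Hamiltonians.

Our contribution is the short route through these ideas to the whole theorem. Section \ref{examples}
contains examples, and Section \ref{discussion} lists the parts of the original proof that are no longer
needed.

\section{The FNR series and a vanishing lemma}\label{FNR}

All series are formal Laurent series in $\lda^{-1}$, with coefficients depending smoothly on the times.
For a scalar series $f$ we write $f_j$ for the coefficient of $\lda^{-j}$. Put
$\partial_m=\partial/\partial t_m$, $\sigma_3={\rm diag}(1,-1)$ and
\begin{equation}
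L=\sum_{j\ge0}\ell_j\lda^{-j}=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
L^{(m)}=\sum_{j=0}^m\ell_j\lda^{m-j},\qquad
\nabla_mX=\partial_mX-[L^{(m)},X].
\end{equation}
The FNR equation in $t_m$ is $\nabla_mL=0$. We call $L$ \emph{normalised} if $\ell_0=\sigma_3$ and
$L^2=\id$. This means that $b_0=c_0=0$ and $a=\sqrt{1-bc}=1-\frac12bc-\cdots$, so that $a_j$ is a
polynomial in the $b_i,c_i$ with $i<j$. Since $\nabla_m$ is a derivation of the matrix product, every
normalised $L$ satisfies
\begin{equation}\label{anti}
L\,(\nabla_mL)+(\nabla_mL)\,L=0 .
\end{equation}

\begin{proposition}\label{prop_Psi}
Let $k\ge1$. Arbitrary functions $b_j,c_j$, $1\le j\le k$, called the fields, extend in exactly one way
to a normalised $L$ with $\nabla_kL=0$. The entries of each $\ell_j$ are universal polynomials in the
fields and their $t_k$ derivatives, and no derivative occurs for $j\le k$.
\end{proposition}
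\prf
As $\lda^kL$ commutes with $L$, we have $[L^{(k)},L]=[L,\sum_{q\ge1}\ell_{k+q}\lda^{-q}]$. Hence
\begin{equation}\label{rec}
\nabla_kL=\sum_{p\ge1}\lda^{-p}\Big(\partial_k\ell_p-[\sigma_3,\ell_{k+p}]
-\sum_{i=1}^{p-1}[\ell_i,\ell_{k+p-i}]\Big).
\end{equation}
The vanishing of the off-diagonal part is a recursion giving $b_{k+p},c_{k+p}$ in terms of coefficients
of lower index. With $a=\sqrt{1-bc}$, it has exactly one solution, which is of the stated form. For this
solution $\nabla_kL=e\,\sigma_3$ with $e$ scalar. Then \eqref{anti} reads $2ae=0$, so $e=0$.
\finprf

This solution procedure is the map $\Psi_k$ of \cite{AC}. As in that paper, we denote the resulting $L$
by $V_k$ and the Lax matrices $L^{(m)}$ by $V_k^{(m)}$.\footnote{In \cite{AC} the $a_j$ are found by
integration, with all constants set to zero. This is our normalisation: $\nabla_kL=0$ makes the
coefficients of $a^2+bc$ constant as differential polynomials, and with that choice $L=\sigma_3$ when the
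fields vanish.}

\begin{lemma}\label{vanish}
Let $L$ be normalised and $k\ge1$. If a matrix series $X$ satisfies $\nabla_kX=0$ and anticommutes with
some series $\sigma_3+O(\lda^{-1})$, then $X=0$.
\end{lemma}
\prf
Otherwise write $X=\lda^dC+O(\lda^{d-1})$ with $C$ not identically zero. The coefficient of $\lda^{d+k}$
in $\nabla_kX=0$ gives $\sigma_3C=C\sigma_3$. The anticommutation gives $\sigma_3C=-C\sigma_3$. Hence
$C=0$, a contradiction.
\finprf

\section{From $L^2=\id$ to the dual Hamiltonian formulations}

In Sections \ref{sec_r} and \ref{sec_H} we fix $k\ge1$ and write $L=V_k$ and $U=V_k^{(k)}$. The phase
space consists of the $2k$ fields, taken periodic in $t_k\in[-M,M]$.

\subsection{Darboux coordinates: the $r$-matrix structure}\label{sec_r}

The starting point of \cite{AC} is the shifted $R$-bracket $\{~,~\}_{-k}$ on the polynomial algebra in
independent symbols $a_i,b_i,c_i$, $i\ge0$. It is given by\footnote{The overall constant of the bracket
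is not the same in all the formulas of \cite{AC}. We take this constant, and the orientation of the
integral \eqref{defH}, from the examples in \cite[Section 4]{AC}. With these choices Hamilton's equations
hold with no extra factor.}
\begin{equation}\label{LP}
\{a_i,b_j\}_{-k}=2\epsilon\,b_{m},\qquad
\{a_i,c_j\}_{-k}=-2\epsilon\,c_{m},\qquad
\{b_i,c_j\}_{-k}=4\epsilon\,a_{m},\qquad m=i+j-k-1 .
\end{equation}
Here $\epsilon=1$ if $i,j\le k$, $\epsilon=-1$ if $i,j>k$, and $\epsilon=0$ otherwise. Symbols with a
negative index are zero, and symbols with the same letter commute.

Let $\cB=\CC[b_1,c_1,\dots,b_k,c_k]$. Passing from the free symbols to the Lax matrix $U$ is the
substitution $\pi_k$ which sends $a_j,b_j,c_j$ to their values in $\cB$ under $\Psi_k$ if $j\le k$, and
to $0$ if $j>k$. The bracket \emph{derived from} $\Psi_k$ is the Poisson bracket $\{~,~\}$ on $\cB$ for
which $\pi_k$ preserves brackets. There is at most one, because $\pi_k$ is onto. It acts on the phase
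space ultralocally: for $f,h\in\cB$ and a local functional $H$,
\begin{equation}\label{ultra}
\{f(t_k),h(\tau_k)\}_R^{t_k}=\{f,h\}(t_k)\,\delta(t_k-\tau_k),\qquad
\{f,H\}_R^{t_k}=\sum_u\{f,u\}\frac{\delta H}{\delta u},
\end{equation}
where $u$ runs over the fields. Let $U_1=U\otimes\id$ and $U_2=\id\otimes U$, and let $\Pi$ be the
permutation of $\CC^2\otimes\CC^2$.

\begin{theorem}\label{th_r}
The bracket derived from $\Psi_k$ exists. With $r(\lda,\mu)=-2\Pi/(\lda-\mu)$, which does not depend on
$k$, it satisfies
\begin{equation}\label{Skl}
\{U_1(\lda,t_k),U_2(\mu,\tau_k)\}_R^{t_k}
=\delta(t_k-\tau_k)\,[r(\lda,\mu),U_1(\lda,t_k)+U_2(\mu,\tau_k)].
\end{equation}
\end{theorem}
\prf
Put $w=c/(1+a)$. From $bc=1-a^2$ we get
\begin{equation}\label{bw}
a=1-bw,\qquad c=2w-bw^2 .
\end{equation}
Each $w_j-c_j/2$ is a polynomial in the $b_i,c_i$ with $i<j$, so $b_1,w_1,\dots,b_k,w_k$ generate $\cB$
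freely. Give $\cB$ the constant Poisson bracket
\begin{equation}\label{Darboux}
\{b_p,w_q\}=2\,\delta_{p+q,k+1},\qquad\{b_p,b_q\}=\{w_p,w_q\}=0,\qquad 1\le p,q\le k .
\end{equation}
Let $f,h$ be polynomials in the two series $b,w$. The chain rule gives
$\partial f_i/\partial b_p=(\partial_bf)_{i-p}$, and likewise for $w$. So, for $0\le i,j\le k$,
\begin{align}
\{f_i,h_j\}&=2\sum_{p+q=k+1}\Big((\partial_bf)_{i-p}(\partial_wh)_{j-q}
-(\partial_wf)_{i-p}(\partial_bh)_{j-q}\Big)\nonumber\\
&=2\,\big(\partial_bf\,\partial_wh-\partial_wf\,\partial_bh\big)_{i+j-k-1}.
\end{align}
In the last step the sum was extended to all integers $p,q$ with $p+q=k+1$, which is allowed because the
terms with $p>k$ or $q>k$ vanish. By \eqref{bw}, the Jacobians of the pairs $(a,b)$, $(a,c)$, $(b,c)$ are
$b$, $-c$, $2a$. This is \eqref{LP} for $i,j\le k$. If $i>k$ or $j>k$, then $\epsilon=0$ or $m>k$, so
$\pi_k$ kills the right-hand sides of \eqref{LP}, as well as one of the two arguments. Thus $\pi_k$
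preserves brackets.

In matrix form, we have found that $\{\ell_i,\Tr(Y\ell_j)\}=2[\ell_{i+j-k-1},Y]$ for every constant
matrix $Y$ and $0\le i,j\le k$. Multiplying by $\lda^{k-i}\mu^{k-j}$ and summing gives
\begin{equation}\label{contracted}
\{U(\lda),\Tr(YU(\mu))\}=2\Big[\frac{U(\lda)-U(\mu)}{\lda-\mu},\,Y\Big].
\end{equation}
Since $[\Pi,U_2(\mu)]=-[\Pi,U_1(\mu)]$ and $\Tr_2\big((\id\otimes Y)\Pi\big)=Y$, this is \eqref{Skl}
paired with an arbitrary $Y$ in the second tensor factor.
\finprf

\subsection{The monodromy Hamiltonians and their flows}\label{sec_H}

The Hamiltonians of \cite{AC} come from writing the transition matrix of $\partial_k-U$ formally as
$g(\xi_1)e^{Z(\xi_1,\xi_2)}g(\xi_2)^{-1}$. Here $Z$ is diagonal and $g=\id+W$, with $W=O(\lda^{-1})$
off-diagonal. The meaning of this decomposition is that
\begin{equation}\label{defD}
D=g^{-1}Ug-g^{-1}\partial_kg
\end{equation}
is diagonal and $Z=\int_{\xi_2}^{\xi_1}D\,dt_k$. The Hamiltonian $H_k^{(n)}$, $n\ge0$, is the coefficient
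of $\lda^{-n-1}$ in
\begin{equation}\label{defH}
H(\lda)=\frac12\int_{-M}^M\Tr(\sigma_3D)\,dt_k .
\end{equation}

\begin{lemma}\label{lem_g}
There is exactly one $g=\id+W$ as above for which $D$ is diagonal. It satisfies $g\sigma_3g^{-1}=L$ and
is given by
\begin{equation}\label{g}
g=\frac{\id+L\sigma_3}{1+a}=\begin{pmatrix}1&-b/(1+a)\\ w&1\end{pmatrix}.
\end{equation}
\end{lemma}
\prf
For any $g=\id+W$, the series $K=g\sigma_3g^{-1}$ satisfies $\nabla_kK=g[\sigma_3,D]g^{-1}$. So $D$ is
diagonal if and only if $\nabla_kK=0$. The matrix \eqref{g} has $K=L$, because
\[
L(\id+L\sigma_3)=L+\sigma_3=(\id+L\sigma_3)\sigma_3 .
\]
This proves existence. Conversely, let $\nabla_kK=0$. Since $K^2=L^2$, the difference $K-L$ anticommutes
with $(K+L)/2$, and Lemma \ref{vanish} gives $K=L$. This determines $g$ up to a diagonal factor on the
right, which is fixed by the unit diagonal of $g$.
\finprf

\begin{theorem}\label{th_H}
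For all $n\ge0$,
\begin{equation}\label{flow}
\{V_k^{(k)},H_k^{(n)}\}_R^{t_k}=\partial_kV_k^{(n)}-[V_k^{(k)},V_k^{(n)}].
\end{equation}
\end{theorem}
\prf
Let a dot denote the derivative along a one-parameter family of periodic fields. The series
$\eta=g^{-1}\dot g$ is periodic by \eqref{g}, and differentiating \eqref{defD} gives
\[
\dot D=g^{-1}\dot Ug+[D,\eta]-\partial_k\eta .
\]
The last two terms do not contribute to \eqref{defH}, since $D$ commutes with $\sigma_3$ and $\eta$ is
periodic. As $g\sigma_3g^{-1}=L$, we obtain
\begin{equation}\label{grad}
\dot H=\frac12\int_{-M}^M\Tr(L\dot U)\,dt_k .
\end{equation}
The matrix $U$ contains no derivatives, so
$\delta H/\delta u=\frac12\Tr(L\,\partial U/\partial u)$ for each field $u$. By \eqref{ultra}, the
bracket of $U(\lda)$ with $H(\mu)$ is therefore the right-hand side of \eqref{contracted} at
$Y=L(\mu)/2$. Using $[U(\mu),L(\mu)]=\partial_kL(\mu)$, we find
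\begin{equation}\label{gen}
\{U(\lda),H(\mu)\}_R^{t_k}=\frac{[U(\lda)-U(\mu),L(\mu)]}{\lda-\mu}
=\frac{\partial_kL(\mu)-[U(\lda),L(\mu)]}{\mu-\lda}.
\end{equation}
Expand in powers of $\mu^{-1}$. The geometric series gives
\begin{equation}\label{geom}
\frac{L(\mu)}{\mu-\lda}=\sum_{n\ge0}\mu^{-n-1}L^{(n)}(\lda),
\end{equation}
so the coefficient of $\mu^{-n-1}$ in \eqref{gen} is \eqref{flow}.
\finprf

\noindent{\bf Remark:} Lemma \ref{lem_g} and \eqref{geom} say that
$g(\mu)\sigma_3g(\mu)^{-1}/(\mu-\lda)$ generates the matrices $V_k^{(n)}$, which is the theorem of
\cite[Section 3.2]{AC}. The Hamiltonians also commute: for the flow $\dot U=\nabla_kL^{(n)}$ of
$H_k^{(n)}$, the integrand in \eqref{grad} is $\partial_k\Tr(LL^{(n)})$.

\subsection{Exchanging the two times: the duality theorem}\label{sec_dual}

Let $n,k\ge1$, in either order, and let the fields depend on both $t_n$ and $t_k$. The maps $\Psi_k$ and
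$\Psi_n$ lead to two systems of PDEs, for $2k$ and $2n$ fields respectively:
\begin{align}
\partial_nV_k^{(k)}-\partial_kV_k^{(n)}+[V_k^{(k)},V_k^{(n)}]&=0,\label{Ek}\\
\partial_kV_n^{(n)}-\partial_nV_n^{(k)}+[V_n^{(n)},V_n^{(k)}]&=0.\label{En}
\end{align}

\begin{proposition}\label{prop_dual}
Take a solution of \eqref{Ek}, and build $V_n$ from the coefficients $b_j,c_j$, $1\le j\le n$, of its
series $V_k$. Then $V_n=V_k$, and \eqref{En} holds.
\end{proposition}
\prf
Let $L=V_k$ and $X=\nabla_nL$. The operator $[\nabla_k,\nabla_n]$ is the commutator with the left-hand
side of \eqref{Ek}, so it vanishes. Hence
\[
\nabla_kX=\nabla_n\nabla_kL=0 .
\]
By \eqref{anti}, $X$ anticommutes with $L$, and Lemma \ref{vanish} gives $X=0$. So $L$ is a normalised
solution of $\nabla_nL=0$, and $L=V_n$ by the uniqueness in Proposition \ref{prop_Psi}. Equation
\eqref{En} is now \eqref{Ek} multiplied by $-1$.
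\finprf

We can now state and prove the theorem of Avan and Caudrelier.

\begin{theorem}\label{main}
Let $n,k\ge1$.
\begin{enumerate}
\item The systems \eqref{Ek} and \eqref{En} are equivalent: the relation $V_k=V_n$ is a bijection between
their solutions. Explicitly, for $n<k$, system \eqref{Ek} holds if and only if the $b_j,c_j$ with
$j\le n$ solve \eqref{En} and those with $n<j\le k$ are given by $\Psi_n$.
\item This common system has the two Hamiltonian formulations
\begin{equation}\label{Ham}
\partial_nV_k^{(k)}=\{V_k^{(k)},H_k^{(n)}\}_R^{t_k}
\qquad\text{and}\qquad
\partial_kV_n^{(n)}=\{V_n^{(n)},H_n^{(k)}\}_R^{t_n}.
\end{equation}
The brackets are those derived from $\Psi_k$ and $\Psi_n$, and the Hamiltonians come from the monodromies
of $\partial_k-V_k^{(k)}$ and $\partial_n-V_n^{(n)}$.
\item Each of $V_k^{(k)}$ and $V_n^{(n)}$ satisfies the ultralocal algebra \eqref{Skl} for its own
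bracket, with the same $r$-matrix.
\end{enumerate}
\end{theorem}
\prf
Proposition \ref{prop_dual} maps solutions of \eqref{Ek} to solutions of \eqref{En}. With $n$ and $k$
exchanged, it gives a map in the other direction. Both maps preserve the series, which determines the
fields, so they are mutually inverse. This proves 1. By Theorem \ref{th_H}, the equations \eqref{Ham} are
\eqref{Ek} and \eqref{En}, which proves 2. Statement 3 is Theorem \ref{th_r} for $k$ and for $n$.
\finprf

\noindent{\bf Remark:} The diagonal parts of \eqref{Ham} follow from the off-diagonal parts by the
Leibniz rule, so these are systems of $2k$ and $2n$ evolution equations. Periodicity serves only to
define each Hamiltonian as an integral. Equation \eqref{flow} is an identity between differential
polynomials, and statement 1 holds on any open set of the $(t_n,t_k)$ plane.

\section{Examples}\label{examples}

The coordinates \eqref{Darboux} give a compact formula for the Hamiltonians. Since
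$\Tr D=-\partial_k\log\det g$, we have $H=\int D_{11}\,dt_k$. The upper left entry of
$gD=Ug-\partial_kg$ reads $D_{11}=U_{11}+U_{12}w$. Therefore
\begin{equation}\label{closed}
H_k^{(n)}=\int_{-M}^M\sum_{j=1}^kb_j\,w_{n+k+1-j}\,dt_k .
\end{equation}
By \eqref{bw}, the first coefficients of $w$ are $w_1=\frac12c_1$, $w_2=\frac12c_2$ and
$w_3=\frac12c_3+\frac18b_1c_1^2$.

\subsection{The NLS system in its two formulations}

Take first $t_1$ as space. Then \eqref{rec} gives $c_3=\frac14\partial_1^2c_1-\frac12b_1c_1^2$, so that
\[
\{b_1,c_1\}=4,\qquad H_1^{(2)}=\frac18\int_{-M}^M\big(b_1\partial_1^2c_1-b_1^2c_1^2\big)\,dt_1 .
\]
Hamilton's equations are
\begin{equation}\label{NLS}
\partial_2b_1=\tfrac12\partial_1^2b_1-b_1^2c_1,\qquad
\partial_2c_1=-\tfrac12\partial_1^2c_1+b_1c_1^2 .
\end{equation}
With $t_2$ as space we have instead $c_3=-\frac12\partial_2c_1$, so that
\[
\{b_1,c_2\}=\{b_2,c_1\}=4,\qquad
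H_2^{(1)}=\int_{-M}^M\big(\tfrac12b_2c_2-\tfrac14b_1\partial_2c_1+\tfrac18b_1^2c_1^2\big)\,dt_2 .
\]
Hamilton's equations are now
\[
\partial_1b_1=2b_2,\quad \partial_1c_1=-2c_2,\quad
\partial_1b_2=\partial_2b_1+b_1^2c_1,\quad \partial_1c_2=\partial_2c_1-b_1c_1^2 .
\]
Eliminating $b_2,c_2$ returns \eqref{NLS}. Up to integration by parts, these are the Hamiltonians of
\cite[Section 4.1]{AC}.

\subsection{The dual formulation of the Gerdjikov--Ivanov system}

For $n=2$ and $k=4$, the dual Hamiltonian is not written out in \cite{AC}. The brackets are
$\{b_j,w_{5-j}\}=2$, and \eqref{closed} gives
\[
H_4^{(2)}=\int_{-M}^M(b_1w_6+b_2w_5+b_3w_4+b_4w_3)\,dt_4 ,
\]
where, by \eqref{rec} and \eqref{bw},
\begin{align*}
w_5&=-\tfrac12\partial_4w_1+b_1w_1w_3+\tfrac12b_1w_2^2+b_2w_1w_2+\tfrac12b_3w_1^2,\\
w_6&=-\tfrac12\partial_4w_2+b_1w_2w_3+\tfrac12b_2w_2^2-\tfrac12b_4w_1^2 .
\end{align*}
Hamilton's equations for $b_1$ and $w_1$ give $b_3=\frac12\partial_2b_1$ and
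$c_3=-\frac12\partial_2c_1$. The equation for $b_3$ then becomes
\[
\partial_4b_1-\tfrac12\partial_2^2b_1+b_2^2c_1+2b_1b_2c_2-\tfrac12b_1^2\partial_2c_1
+\tfrac14b_1^3c_1^2=0 .
\]
For $b_2=c_2=0$ this is the first equation of the Gerdjikov--Ivanov system of \cite[Section 4.2]{AC}.

\section{Discussion}\label{discussion}

Each of the three steps replaces a substantial part of the proof in \cite{AC}.

There, the bracket is constructed from $R$-operators, intertwining operators and the central extension of
a double loop algebra, followed by a quotient by a Poisson ideal and a restriction to a level set of
Casimir functions. Here it is the constant bracket \eqref{Darboux}, whose Jacobi identity and
nondegeneracy are evident.

The flows are identified in \cite{AC} by quoting from \cite{ACDK} the Lax partners generated by the
monodromy, and matching them with the $V_k^{(n)}$ through the classification of resolvents in \cite{D}.
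Here \eqref{g} builds the diagonalising matrix out of $L$, so only one family of Lax partners ever
appears and neither external result is needed.

Finally, the two systems of PDEs are compared in \cite{AC} component by component, for $n<k$, with
separate arguments for the diagonal and off-diagonal entries of a truncated FNR system. Proposition
\ref{prop_dual} does not distinguish $n<k$ from $n>k$, so one argument gives both directions. It also
identifies the entire series $V_n$ and $V_k$, and not only the two Lax pairs.

\end{document}
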